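\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lag}{\mathsf{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\title[Maximal BV-BFV extension of General Relativity]{The maximal BV-BFV extension of General Relativity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

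\begin{document}

\begin{abstract}
We determine, in every dimension $d\geq 3$, the highest codimension to which General Relativity extends in the BV-BFV formalism. For $d\geq4$ it is one: no local formulation of the theory, whatever its fields, extends to corners. For $d=3$ we extend Einstein--Hilbert theory to all strata, as was known in triad variables, and we show that a single scalar field destroys the extension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In the Batalin--Vilkovisky (BV) formalism a gauge theory is a graded symplectic space of fields with a cohomological vector field. On a manifold with boundary these two structures are compatible only up to a boundary term. Cattaneo, Mnev and Reshetikhin \cite{CMR} showed that in good cases this term yields the Batalin--Fradkin--Vilkovisky (BFV) description of the boundary phase space, and that the construction can be repeated on corners. A theory is \emph{$n$-extendable} if one reaches codimension $n$ in this way, and \emph{fully extendable} if one reaches points.

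For General Relativity (GR) in dimension $d$ the following is known. Canepa and Schiavina \cite{CaS} proved that the triadic formulation in $d=3$ is fully extendable and is equivalent to nondegenerate $BF$ theory on every stratum. Einstein--Hilbert theory is $1$-extendable for all $d\geq3$ \cite{CSEH}, and its extension to corners is left open in \cite{CaS}. The standard BV version of four-dimensional Palatini--Cartan theory is not even $1$-extendable \cite{CSPCH}, but on cylinders it can be replaced by an equivalent theory that is \cite{CCS,CCpush}. On corners, the two-form induced by the Palatini--Cartan BFV data is again singular \cite{CCcorner}. Recently a nonsingular corner theory was built by another route, starting from the classical constraints rather than from the BFV data \cite{CFT}.

These obstructions concern particular sets of fields. Extendability is not invariant under equivalence of BV theories \cite{SCS}, and it is asked there whether a theory that fails to extend can be traded for an equivalent one that does. One could therefore hope that a better choice of fields would carry the theorem of \cite{CaS} to four dimensions.

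We show that there is no such choice, and we complete the picture in three dimensions.
\begin{itemize}
\item For $d\geq4$, \emph{no} local formulation of GR is $2$-extendable (Theorem \ref{thm:nogo}). This holds for every signature and cosmological constant, near every solution, and even if the corner two-form is allowed to be degenerate.
\item For $d=3$, Einstein--Hilbert theory is fully extendable (Theorem \ref{thm:EH3}).
\item For every $d\geq3$, no local formulation of gravity coupled to a scalar field is $2$-extendable (Theorem \ref{thm:matter}).
\end{itemize}
Hence the maximal codimension for pure gravity is $3$ if $d=3$ and $1$ if $d\geq4$, and the metric formulation attains it in each case.

The obstruction comes from gravitational waves. A gauge transformation can move a pair of wave packets across the corner, and the corner theory must then account for their whole symplectic pairing. A theory with finitely many fields cannot do so, because it sees every packet of high frequency as pure gauge.

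Several ingredients are borrowed. Replacing a diffeomorphism ghost by the differential of a coordinate goes back at least to \cite{BDK}. It underlies the description of covariant theories as AKSZ models \cite{AKSZ} with infinite-dimensional target \cite{BG}. The known principle that a finite-dimensional target forces a theory to be topological (see \cite{GK}) suggested our argument, which shows that a related phenomenon occurs already in codimension two. The symplectic flux associated with transversal diffeomorphisms is familiar from \cite{WZ}, and our wave packets are a formal, linear version of the high-frequency solutions of \cite{CB}. In three dimensions we use the bulk equivalence with $BF$ theory \cite{CSS,CaS}. The codimension-one relation between $BF$ and Einstein--Hilbert theory was studied, by coisotropic reduction, in \cite{CaSdouble}.

Section \ref{sec:prelim} fixes the definitions and Section \ref{sec:GR} states the main results. The obstruction is proved in Section \ref{sec:nogo}. The three-dimensional extension is built in Section \ref{sec:3d}, one codimension at a time. Section \ref{sec:matter} treats scalar matter.

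\section{Preliminaries}\label{sec:prelim}

Fields are sections of a $\mathbb{Z}$-graded bundle of finite rank, with parity given by the degree. The fields of degree zero may be subject to open conditions on their jets. A \emph{local function} is a smooth function of the point and of finitely many derivatives of the fields, polynomial in those of nonzero degree. Local forms and local (evolutionary) vector fields are defined accordingly, and $\delta$ is the differential on the space of fields. A map to a space of fields on a submanifold is \emph{local} if its components are restrictions of local functions.

Identities between local objects will also be applied to fields defined only near a point. Surjectivity of a local map is meant for germs along the submanifold, so that topological obstructions to extending a metric play no role. The symbol $\pm$ denotes a sign that depends only on degrees and conventions.

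\begin{definition}
An \emph{$n$-stratification} of a $d$-dimensional manifold $M$ is a chain $M=M^{(0)}\supset\dots\supset M^{(n)}$ of oriented submanifolds, $\dim M^{(k)}=d-k$, such that near each interior point of $M^{(k+1)}$ the stratum $M^{(k)}$ is a half-space bounded by $M^{(k+1)}$. A variation of the fields on $M^{(k)}$ is \emph{admissible} if its support is compact and meets $\partial M^{(k)}$ only in the interior of $M^{(k+1)}$, where $M^{(n+1)}=\emptyset$.
\end{definition}

The main example is a flag of faces of a manifold with corners.

\begin{definition}[\cite{CMR,MSW,CaS}]\label{def:ext}
An \emph{$n$-extension} consists of spaces of fields $\F^{(k)}$ on $M^{(k)}$, for $0\leq k\leq n$, together with
\begin{enumerate}
\item local one-forms $\alpha^{(k)}$ of degree $k-1$ such that $\varpi^{(k)}=\delta\alpha^{(k)}$ is weakly symplectic, and local functionals $S^{(k)}$ of degree $k$;
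\item local vector fields $Q^{(k)}$ of degree $1$ and square zero;
\item local surjective submersions $\pi^{(k)}\colon\F^{(k)}\to\F^{(k+1)}$ of degree $0$, for $k<n$, which intertwine $Q^{(k)}$ and $Q^{(k+1)}$.
\end{enumerate}
On admissible variations these must satisfy
\begin{equation}\label{eq:ext}
\iota_{Q^{(k)}}\varpi^{(k)}=\delta S^{(k)}+\pi^{(k)*}\alpha^{(k+1)},
\end{equation}
the last term being absent for $k=n$. A \emph{BV theory} is a $0$-extension. It is \emph{$n$-extendable} if, for every $n$-stratification, it is the bulk part of an $n$-extension, possibly after a boundary term is added to its action. It is \emph{fully extendable} if this holds for $n=d$.
\end{definition}

\begin{remark}
We have made locality explicit, and we read \eqref{eq:ext} one boundary at a time, as in the procedure of \cite[Section 3.1]{CaS}. Applying $\delta$ to \eqref{eq:ext} gives, on pairs of admissible variations,
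\begin{equation}\label{eq:descent}
\mathcal{L}_{Q^{(k)}}\varpi^{(k)}=\pm\pi^{(k)*}\varpi^{(k+1)}\quad(k<n),\qquad \mathcal{L}_{Q^{(n)}}\varpi^{(n)}=0 .
\end{equation}
We omit the superscript on $Q$ when the stratum is clear.
\end{remark}

\section{General Relativity and its formulations}\label{sec:GR}

\subsection{Einstein--Hilbert theory}
Fix $d\geq3$, a signature and $\Lambda\in\mathbb{R}$, and let $\Lag_{EH}=(R-2\Lambda)\,\mathrm{vol}_g$. An \emph{Einstein metric} will mean a solution of the corresponding field equations. The BV theory $\mathfrak{F}_{EH}$ has as fields a metric $g$, a ghost $\xi\in\Gamma[1](TM)$, and antifields $g^\dag,\xi^\dag$ of degrees $-1,-2$. Up to normalisation,
\[
\alpha_{EH}=\int_M\langle g^\dag,\delta g\rangle+\langle\xi^\dag,\delta\xi\rangle,\qquad
S_{EH}=\int_M\Lag_{EH}+\langle g^\dag,L_\xi g\rangle+\tfrac12\langle\xi^\dag,[\xi,\xi]\rangle .
\]
When we say that $\mathfrak{F}_{EH}$ is extendable, we restrict to metrics that induce a nondegenerate metric, of prescribed signature, on each stratum.

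\begin{theorem}[\cite{CSEH}]\label{thm:CS}
In Lorentzian or Riemannian signature, $\mathfrak{F}_{EH}$ is $1$-extendable for all $d\geq3$.
\end{theorem}

\subsection{Formulations}
By a \emph{covariant theory} $(\varphi,\Lag)$ we mean a collection of tensor fields $\varphi$ with a local Lagrangian density $\Lag$ that is natural under diffeomorphisms. Write
\[
\delta\Lag=E\,\delta\varphi+\dd\vartheta ,
\]
and let $\cI$ be the ideal of local functions generated by the Euler--Lagrange expressions $E$ and their derivatives.

Now let $\mathfrak{F}$ be any BV theory, with Lagrangian density $L$. Denote by $b,q,c$ its fields of degrees $-1,0,1$. When the fields of negative degree are set to zero, $Qb$ becomes a function of $q$, and $Qq$ becomes an expression $\mathcal{R}_q(c)$ linear in $c$. These are the field equations and the gauge transformations of $\mathfrak{F}$.

\begin{definition}\label{def:form}
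Fix the germ of a solution of $(\varphi,\Lag)$ at a point. We call $\mathfrak{F}$ a \emph{formulation} of $(\varphi,\Lag)$ near this germ if there is a local map $\varphi\mapsto q=\Phi(\varphi)$, defined on a neighbourhood of a finite jet of the germ, with the following properties.
\begin{itemize}
\item[(F1)] For some constant $\kappa\neq0$, the density $\Phi^*L-\kappa\Lag$ is the sum of a total derivative and a density with coefficient in $\cI^2$.
\item[(F2)] $\Phi^*(Qb)\in\cI$.
\item[(F3)] For every vector field $\zeta$ there is a local gauge parameter $\Psi_\zeta(\varphi)$ such that $T_\varphi\Phi(L_\zeta\varphi)-\mathcal{R}_{\Phi(\varphi)}(\Psi_\zeta(\varphi))\in\cI$.
\end{itemize}
Here $\Phi^*$ sets all fields of nonzero degree to zero. A \emph{formulation of GR} is a formulation of $(g,\Lag_{EH})$.
\end{definition}

In words: $\Phi$ recovers the action, it maps solutions to solutions, and diffeomorphisms act on its image as gauge transformations. Nothing is required of the remaining fields or solutions of $\mathfrak{F}$, and $\mathfrak{F}$ may depend on background structures.

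\begin{remark}
Einstein--Hilbert theory, in covariant or ADM form, is a formulation of GR with $\Phi=\mathrm{id}$. So is Palatini--Cartan theory, with or without the Holst term. There $\Phi(g)$ is a locally chosen orthonormal coframe with its Levi-Civita connection, and $\Psi_\zeta$ consists of $\zeta$ and the compensating Lorentz transformation. A formulation remains one under local changes of variables, under the addition of auxiliary fields, and under coupling to matter that can consistently be set to zero. See also Remark \ref{rem:cohomological}.
\end{remark}

Our main results are the following. They are proved in Sections \ref{sec:nogo} and \ref{sec:3d} respectively.

\begin{theorem}\label{thm:nogo}
Let $d\geq4$, with any signature and any $\Lambda$. Let $g$ be the germ of an Einstein metric at an interior point of $M^{(2)}$, and let $\mathfrak{F}$ be a formulation of GR near $g$. Then $\mathfrak{F}$ has no $2$-extension, even after its fields are restricted by open conditions satisfied by $\Phi(g)$. This remains true if the $\varpi^{(k)}$ are allowed to be degenerate and the $\pi^{(k)}$ are not required to be surjective submersions.
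\end{theorem}

\begin{theorem}\label{thm:EH3}
For $d=3$ and any $\Lambda$, the theory $\mathfrak{F}_{EH}$ is fully extendable. On each stratum its data are locally those of a symplectic $Q$-submanifold of $BF$ theory, and in codimension $3$ the two theories coincide.
\end{theorem}

Together with Theorem \ref{thm:CS}, these give the classification.

\begin{corollary}
In Lorentzian or Riemannian signature, the largest $n$ for which some formulation of $d$-dimensional GR is $n$-extendable is $3$ if $d=3$, and $1$ if $d\geq4$. In every dimension it is attained by $\mathfrak{F}_{EH}$.
\end{corollary}

\section{The obstruction in codimension two}\label{sec:nogo}

\subsection{Notation and strategy}\label{sec:packets}
Let $(\varphi,\Lag)$ be a covariant theory and fix a solution $\varphi$ near an interior point $o$ of $M^{(2)}$. Choose coordinates $(t,x,y)\in\mathbb{R}\times\mathbb{R}\times\mathbb{R}^{d-2}$ centred at $o$ such that $M$ lies in $\{t\geq0\}$ and
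\[
\Sigma:=\{t=0\},\qquad M^{(1)}=\Sigma\cap\{x\leq0\},\qquad M^{(2)}=\Sigma\cap\{x=0\}.
\]
We regard $\varphi$ as defined on a neighbourhood of the origin in $\mathbb{R}^d$. For variations $u,u'$ with compact support on $\Sigma$, the \emph{symplectic pairing} is
\[
\Omega_\varphi(u,u')=\int_\Sigma\delta\vartheta(u,u').
\]
It does not depend on the choice of $\vartheta$, nor does it change when a total derivative is added to $\Lag$.

Let $p$ be a formal variable and let $N\subset\Sigma$ be compact. Denote by $\cW_\pm(N)$ the space of formal series
\[
e^{\pm px}\sum_{j\geq j_0}p^{-j}a_j,\qquad j_0\in\mathbb{Z},
\]
whose coefficients $a_j$ are smooth (vector-valued) functions on $\Sigma$ supported in $N$. Differential operators on $\Sigma$ act on $\cW_\pm(N)$. A bidifferential operator maps $\cW_+(N)\times\cW_-(N)$ to Laurent series in $p^{-1}$ with compactly supported coefficients, which we integrate term by term.

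An identity between integrals of bidifferential expressions that holds for smooth arguments supported in $N$ also holds for these series. Indeed, on $e^{px}a$ and $e^{-px}a'$ with $p$ real both sides are polynomials in $p$, and the general case follows by summation.

\begin{definition}
A \emph{wave packet} of phase $\pm x$, supported in $N$, is a formal power series in $t$ with coefficients in $\cW_\pm(N)$ that solves the field equations linearised at $\varphi$.
\end{definition}

A local expression on $\Sigma$ involves only finitely many $t$-derivatives, so it can be evaluated on wave packets. We shall prove the following general statement.

\begin{theorem}\label{thm:general}
Suppose that a formulation of $(\varphi,\Lag)$ near the given solution has a $2$-extension, in the weakened sense of Theorem \ref{thm:nogo}. Then $\Omega_\varphi(u,u')=0$ for all wave packets $u,u'$ of phases $x,-x$ supported sufficiently close to $o$.
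\end{theorem}

In Section \ref{sec:boundaryform} we identify $\Omega$ with the boundary two-form of the extension. In Section \ref{sec:crossing} we prove Theorem \ref{thm:general} by moving the packets across the corner. In Section \ref{sec:waves} we construct gravitational wave packets with nonzero pairing.

\subsection{The boundary form}\label{sec:boundaryform}

\begin{lemma}\label{lem:boundary}
Let $u,u'$ be wave packets of opposite phases at a solution $\varphi$ in the domain of $\Phi$, supported in the interior of $M^{(1)}$. Then
\[
\big(\Phi^*\pi^{(0)*}\varpi^{(1)}\big)_\varphi(u,u')=\pm\kappa\,\Omega_\varphi(u,u').
\]
\end{lemma}

\begin{proof}
We pull back \eqref{eq:ext} for $k=0$ along $\Phi$, off shell. Since $\varpi^{(0)}$ has degree $-1$, the only monomials that contribute to $\Phi^*\iota_Q\varpi^{(0)}$ have the form $f(q)\,\delta(\partial^Jb)\,\delta(\partial^{J'}q)$, with $Q$ contracted into $\delta(\partial^Jb)$. By (F2), the resulting one-form has coefficients in $\cI$.

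By (F1), $\delta\Phi^*S^{(0)}$ is the sum of $\pm\kappa\int_\Sigma\vartheta$, a term $\delta\int_\Sigma\ell$ coming from the total derivative, and the integral of a one-form with coefficients in $\cI$. Hence, on admissible variations,
\[
\Phi^*\pi^{(0)*}\alpha^{(1)}\pm\kappa\int_\Sigma\vartheta+\delta\int_\Sigma\ell=\int_M\mu ,
\]
where $\mu$ has coefficients in $\cI$. Integrating by parts, we write
\[
\int_M\mu=\int_M\mu_0\,\delta\varphi+\int_\Sigma\nu .
\]
The coefficients of $\mu_0$ and $\nu$ lie in $\cI$, because $\cI$ is closed under derivatives. Testing on variations supported in the interior of $M$ gives $\mu_0=0$.

Applying $\delta$ we obtain
\[
\Phi^*\pi^{(0)*}\varpi^{(1)}\pm\kappa\,\Omega=\int_\Sigma\delta\nu .
\]
This identity involves only finite jets along $\Sigma$, so it applies to wave packets. Each term of $\delta\nu$ contains a factor $\partial^JE$ or $\partial^J\delta E$. The former vanishes at a solution, and the latter vanishes on wave packets.
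\end{proof}

\begin{remark}\label{rem:cohomological}
This lemma is the only place where (F1) is used. Theorem \ref{thm:nogo} therefore also applies to any BV theory that receives from $\mathfrak{F}_{EH}$ a local map of degree $0$ which intertwines the vector fields $Q$ and pulls the BV form back to $\varpi_{EH}+\mathcal{L}_Q\beta+\int_{\partial M}\beta'$, with $\beta'$ local. Indeed, (F2) and (F3) follow on setting the antifields to zero. The lemma follows on applying $\mathcal{L}_Q$, since $\beta'$ has degree $-1$ and so $\mathcal{L}_Q\beta'$ vanishes on linearised solutions. This covers local cohomological equivalences of the kind considered in \cite{SCS}.
\end{remark}

\subsection{Crossing the corner}\label{sec:crossing}
Let $r>0$ be small and let $u,u'$ be wave packets of phases $x,-x$ supported in $\{|x|<r,\ |y|<r\}$. For $s\in[-r,r]$ put
\[
\varphi_s(t,x,y)=\varphi(t,x+s,y),
\]
and define $u_s,u'_s$ in the same way. By covariance $\varphi_s$ is a solution, and $u_s,u'_s$ are wave packets at $\varphi_s$. We take $r$ so small that $\Phi$, $\Psi:=\Psi_{\partial_x}$ and the data of the extension are defined at $\varphi_s$ on the supports of these packets.

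Let $\theta$ be a variable of degree $1$, so that $\theta^2=0$. Consider the family $z$ of bulk fields, parametrised by $(s,\theta)$, with
\begin{equation}\label{eq:z}
q=\Phi(\varphi_s),\qquad c=\theta\,\Psi(\varphi_s),\qquad\text{all other fields zero.}
\end{equation}
Let $U$ and $U'$ be its first variations when $\varphi$ is varied by $u$ and $u'$. Write $z^{(k)},U^{(k)},U'^{(k)}$ for their images in $\F^{(k)}$, $k=1,2$.

A \emph{vector field $X$ along $z^{(k)}$} of degree $|X|$ assigns to each field $Z$ on $M^{(k)}$ a component $X(Z)$ of degree $|Z|+|X|$, depending on $(s,\theta)$ and on the point of $M^{(k)}$. It acts on local functions by the chain rule. Define
\begin{equation}\label{eq:D}
(DX)(Z)=\theta\partial_s\,X(Z)-(-1)^{|X|}X(QZ).
\end{equation}

\begin{lemma}\label{lem:Qmap}
For $k=1,2$ we have $\theta\partial_s\circ z^{(k)*}=z^{(k)*}\circ Q$ and $DU^{(k)}=DU'^{(k)}=0$. Moreover $D^2=0$, and every local two-form $\varpi$ on $\F^{(k)}$ satisfies
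\begin{equation}\label{eq:cartan}
\theta\partial_s\,\varpi(X,X')=\pm(\mathcal{L}_Q\varpi)(X,X')\pm\varpi(DX,X')\pm\varpi(X,DX').
\end{equation}
\end{lemma}

\begin{proof}
Define $z$ by \eqref{eq:z} for an arbitrary $\varphi$, not necessarily a solution, and consider the defect $\theta\partial_s(z^*Z)-z^*(QZ)$ of a bulk field $Z$.
\begin{itemize}
\item If $|Z|=0$, it lies in $\theta\cI$ by (F3), because $\partial_s\varphi_s=L_{\partial_x}\varphi_s$.
\item If $|Z|=-1$, it lies in $\cI$ by (F2).
\item Otherwise its degree is different from $0$ and $1$, so it vanishes.
\end{itemize}
By the chain rule, the defect of every local function lies in $\cI+\theta\cI$. This applies to the components of $\pi^{(0)}$ and $\pi^{(1)}\circ\pi^{(0)}$, and these maps intertwine the vector fields $Q$. Evaluating at the solution gives the first claim. Linearising along $u$ and $u'$ gives the second.

By the first claim, \eqref{eq:D} remains valid when $Z$ is any local function. Then $D^2=0$ follows from $(\theta\partial_s)^2=0=Q^2$. Equation \eqref{eq:cartan} is the Leibniz rule for $\theta\partial_s$, applied to a monomial $f\,\delta Z\,\delta Z'$ evaluated on $X,X'$.
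\end{proof}

The next lemma says that the corner theory regards a wave packet as pure gauge. Let $\mathcal{N}$ be the space of series $e^{ps}\sum_{j\geq j_0}p^{-j}a_j(s,y)$ whose coefficients are supported in the set of $(s,y)$ such that $(0,s,y)$ lies in the support of $u$.

\begin{lemma}\label{lem:exact}
There is a vector field $W$ along $z^{(2)}$, of degree $-1$ and with components in $\mathcal{N}$, such that $DW=U^{(2)}$.
\end{lemma}

\begin{proof}
In this proof $q$ and $c$ denote the \emph{corner} fields of degrees $0$ and $1$. A vector field of degree $0$ along $z^{(2)}$ has no other components, since the functions of $(s,\theta)$ have degree $0$ or $1$. There are finitely many such fields, and each is a local function of the bulk fields. Hence there is a common bound on the powers of $p$ that occur, and
\[
U^{(2)}(q)\in\mathcal{N},\qquad U^{(2)}(c)\in\theta\mathcal{N}.
\]

Let $\mathsf{A}$ be any matrix differential operator in $y$ with coefficients smooth in $(s,y)$. Then $\partial_s+\mathsf{A}$ is bijective on $\mathcal{N}$. Indeed, conjugation by $e^{ps}$ turns it into $p+\partial_s+\mathsf{A}$, whose inverse is
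\[
\sum_{n\geq0}(-1)^np^{-n-1}(\partial_s+\mathsf{A})^n ,
\]
and this inverse preserves supports.

Let $W$ be of degree $-1$, with $W(c)=w$ as its only nonzero component. The expression $W(Qc)$ has degree $1$ and contains only $y$-derivatives of $w$. So \eqref{eq:D} reads
\[
(DW)(c)=\theta(\partial_s+\mathsf{A}_1)w
\]
for an operator $\mathsf{A}_1$ of the above type. Choose $w\in\mathcal{N}$ such that this equals $U^{(2)}(c)$.

The difference $X=U^{(2)}-DW$ has degree $0$ and satisfies $X(c)=0$ and $DX=0$. As before, \eqref{eq:D} gives
\[
0=(DX)(q)=\theta(\partial_s+\mathsf{A}_0)X(q)
\]
for another such operator $\mathsf{A}_0$. Thus $X(q)=0$, and so $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Consider
\[
f(s)=\varpi^{(1)}\big(U^{(1)},U'^{(1)}\big),\qquad \tilde f(s)=\varpi^{(2)}\big(W,U'^{(2)}\big).
\]
Both have degree $0$, so they do not depend on $\theta$. They are Laurent series in $p^{-1}$ with coefficients smooth in $s$. All the variations involved are admissible. By \eqref{eq:cartan}, \eqref{eq:descent} and Lemmas \ref{lem:Qmap} and \ref{lem:exact},
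\[
\theta\partial_sf=\pm\varpi^{(2)}\big(U^{(2)},U'^{(2)}\big)=\pm\varpi^{(2)}\big(DW,U'^{(2)}\big)=\pm\theta\partial_s\tilde f .
\]
Hence $f(r)-f(-r)=\pm\big(\tilde f(r)-\tilde f(-r)\big)$.

For $s=\pm r$ the support of $u'_s$ misses $M^{(2)}$, so $\tilde f(\pm r)=0$. For $s=-r$ it lies in $\{x>0\}$ and misses $M^{(1)}$, so $f(-r)=0$. Therefore $f(r)=0$.

For $s=r$ both packets are supported in the interior of $M^{(1)}$. Lemma \ref{lem:boundary} and translation invariance then give
\[
0=f(r)=\pm\kappa\,\Omega_{\varphi_r}(u_r,u'_r)=\pm\kappa\,\Omega_\varphi(u,u').\qedhere
\]
\end{proof}

\subsection{Gravitational wave packets}\label{sec:waves}

\begin{proposition}\label{prop:waves}
Let $d\geq4$, and let $g$ be an Einstein metric near $o$ that is nondegenerate on $T_o\Sigma$ and on $T_oM^{(2)}$. Then there are wave packets $u,u'$ of phases $x,-x$, supported arbitrarily close to $o$, with $\Omega_g(u,u')\neq0$.
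\end{proposition}

\begin{proof}
The notion of wave packet is unaffected by a change of coordinates that is the identity on $\Sigma$. We may therefore use Gaussian coordinates, in which $g=\epsilon\,\dd t^2+\gamma_t$ with $\epsilon=\pm1$. Put $K=\frac12\partial_t\gamma$. We look for perturbations $u=u_{ij}\,\dd x^i\dd x^j$ without $\dd t$-components, and we denote their Cauchy data by $h=u|_\Sigma$ and $k=\frac12\partial_tu|_\Sigma$.

\emph{Evolution.} We have $\mathrm{Ric}_{ij}=-\frac\epsilon2\partial_t^2\gamma_{ij}$ up to terms with at most one $t$-derivative. So the tangential components of the linearisation of $\mathrm{Ric}=\frac{2\Lambda}{d-2}g$ determine a unique power series $u$ from any $h,k\in\cW_\pm(N)$.

Let $\mathcal{G}$ be the linearisation of $G+\Lambda g$ on this $u$, where $G$ is the Einstein tensor. The tangential equations give $\mathcal{G}_{ij}=-\epsilon\gamma_{ij}\mathcal{G}_{tt}$. The Bianchi identity $\nabla^\mu\mathcal{G}_{\mu\nu}=0$ then expresses $\partial_t\mathcal{G}_{t\nu}$ linearly in terms of the $\mathcal{G}_{t\mu}$ and their tangential derivatives. Hence $u$ is a wave packet as soon as $\mathcal{G}_{t\mu}=0$ on $\Sigma$.

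\emph{Constraints.} These remaining conditions are the linearisations of
\[
R_\gamma-2\Lambda-\epsilon\big((\tr K)^2-|K|^2\big)=0,\qquad \nabla^jK_{ij}-\nabla_i\tr K=0 .
\]
Their leading terms are $\nabla^i\nabla^jh_{ij}-\Delta\tr h$ and $\nabla^jk_{ij}-\nabla_i\tr k$. The other terms have order at most $1$ in $h$ and order $0$ in $k$. Substitute $h=e^{px}a$ and $k=pe^{px}\bar a$, and divide by $p^2e^{px}$. The constraints become
\begin{equation}\label{eq:constraints}
\big(\mathsf{C}_0+p^{-1}\mathsf{C}_1+p^{-2}\mathsf{C}_2\big)(a,\bar a)=0 .
\end{equation}
Here $\mathsf{C}_1,\mathsf{C}_2$ are differential operators and, with $n=\dd x$,
\[
\mathsf{C}_0(a,\bar a)=\big(a(n,n)-|n|^2\tr a,\ \ \bar a(n,\cdot)-(\tr\bar a)\,n\big).
\]

By hypothesis $|n|^2\neq0$ near $o$. Let $P=\gamma-|n|^{-2}n\otimes n$. Then
\[
\mathsf{C}_0(P,0)=\big(-(d-2)|n|^2,\,0\big),\qquad \mathsf{C}_0(0,P)=\big(0,\,-(d-2)n\big),
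\]
and for a covector $m\perp n$ we have $\mathsf{C}_0(0,n\otimes m+m\otimes n)=(0,|n|^2m)$. So the bundle map $\mathsf{C}_0$ is surjective, and it has a smooth right inverse $\mathsf{J}$. For every section $(a_0,\bar a_0)$ of $\ker\mathsf{C}_0$ supported in $N$, the series
\[
(a,\bar a)=\big(1+p^{-1}\mathsf{J}\mathsf{C}_1+p^{-2}\mathsf{J}\mathsf{C}_2\big)^{-1}(a_0,\bar a_0)
\]
solves \eqref{eq:constraints}, is supported in $N$, and has leading term $(a_0,\bar a_0)$. Replacing $p$ by $-p$ gives packets of phase $-x$.

\emph{Pairing.} Let $\mathcal{T}$ be the bundle of trace-free symmetric tensors $w$ on $\Sigma$ with $w(n,\cdot)=0$. Then $\mathcal{T}\oplus\mathcal{T}\subset\ker\mathsf{C}_0$. The rank of $\mathcal{T}$ is $d(d-3)/2$, which is positive because $d\geq4$, and the inner product induced by $\gamma$ is nondegenerate on $\mathcal{T}$. Choose sections $w,w'$ of $\mathcal{T}$, supported close to $o$, with $\int_\Sigma\langle w,w'\rangle\,\mathrm{vol}_\gamma\neq0$. Let $u$ have phase $x$ and leading term $(w,0)$, and let $u'$ have phase $-x$ and leading term $(0,w')$.

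In Gaussian coordinates $\Lag_{EH}$ equals $\big(R_\gamma-2\Lambda+\epsilon((\tr K)^2-|K|^2)\big)\mathrm{vol}_g$ up to a total derivative. Therefore
\[
\Omega=\pm\int_\Sigma\delta\Pi^{ij}\,\delta\gamma_{ij},\qquad \Pi^{ij}=\big(K^{ij}-\gamma^{ij}\tr K\big)\mathrm{vol}_\gamma .
\]
Omitting the exponentials, $u$ has $h=w+O(p^{-1})$ and $k=O(1)$, while $u'$ has $h=O(p^{-1})$ and $k=-pw'+O(1)$. Thus
\[
\Omega_g(u,u')=\pm p\int_\Sigma\langle w,w'\rangle\,\mathrm{vol}_\gamma+O(1)\neq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Pull $g$ back by a generic linear map of the chart close to the identity. The result is an Einstein germ that still satisfies all the open conditions, and it is nondegenerate on $T_o\Sigma$ and $T_oM^{(2)}$. If a $2$-extension existed, Proposition \ref{prop:waves} would contradict Theorem \ref{thm:general}.
\end{proof}

\begin{remark}
The proof shows what a corner theory for $d\geq4$ has to give up.
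\begin{enumerate}
\item It may have infinitely many fields, with transversal derivatives of unbounded order. Then Lemma \ref{lem:exact} does not apply. This is the case for the lax theories of \cite{MSW}.
\item It may restrict the ghost at the corner so that $\partial_x$ no longer generates a gauge transformation, as in the tangent theory of \cite{CCcorner}.
\item It may drop the compatibility with the BFV data required by Definition \ref{def:ext}. In particular, no local projection can make the corner theory of \cite{CFT} part of a $2$-extension of GR.
\end{enumerate}
Covariance cannot be omitted from Theorem \ref{thm:general}, since Yang--Mills theory has waves and extends to corners \cite{CMR}.
\end{remark}

\section{Fully extended Einstein--Hilbert theory in three dimensions}\label{sec:3d}

\subsection{Notation and strategy}
Let $(V,\eta)$ be a three-dimensional inner product space with orthonormal basis $v_1,v_2,v_3$, and put $V_m=\mathrm{span}(v_1,\dots,v_m)$. We identify $\wedge^2V$ with $\mathfrak{so}(V)$ and write $\Tr\colon\wedge^3V\to\mathbb{R}$ for the volume form. The fields of $BF$ theory are the inhomogeneous forms
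\[
\cB=\tau+B+A^\dag+\chi^\dag,\qquad\cA=\chi+A+B^\dag+\tau^\dag ,
\]
of total degree $1$, with values in $V$ and $\wedge^2V$ respectively. A subscript $j$ will select the part of form degree $j$. On every stratum $Q\cB=\dd_\cA\cB$, and
\begin{equation}\label{eq:BF}
\alpha^{(k)}=\Tr\int_{M^{(k)}}\cB\,\delta\cA,\qquad S^{(k)}=\Tr\int_{M^{(k)}}\cB F_\cA+\tfrac{\lambda}{6}\cB^3 ,
\end{equation}
where $\lambda$ is a multiple of $\Lambda$. With the restriction maps as projections, these data form a full extension; see \cite{CMR} and \cite[Sections 2.1 and 5]{CaS}. The formulas that we quote from \cite{CaS} are stated there for Lorentzian $\eta$, but the signature plays no role in them.

We shall find a $Q$-submanifold of the $BF$ fields on each stratum. Equation \eqref{eq:ext} is then inherited from $BF$ theory. What needs proof is that the restricted forms are nondegenerate and globally defined, and that the restricted projections are surjective submersions.

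A \emph{frame rule} is a local section $g\mapsto e(g)$ of the bundle of oriented coframes $e\colon TM\to V$ over the bundle of metrics, the projection being $e\mapsto e^*\eta$. We call it \emph{adapted} if, on each stratum $X$ of dimension $m$, the restriction of $e(g)$ to $TX$ is an oriented coframe with values in $V_m$ that depends only on the induced metric.

Use coordinates in which $M^{(1)}\subset\{x^3=0\}$ and $M^{(2)}\subset\{x^2=x^3=0\}$. Since the strata are not null, the Gram--Schmidt process in suitable such coordinates gives adapted rules near any point and any metric. Two adapted rules differ by a metric-dependent transformation $\mathsf{h}$ with values in $SO(V)$. Along $M^{(1)}$ it takes values in $SO(V_2)$, and along $M^{(2)}$ it is the identity.

\begin{definition}
Given an adapted rule, let $\cS^{(k)}$ be the space of $BF$ fields on $M^{(k)}$ such that
\begin{enumerate}
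\item[(i)] $\cB_j=0$ for $j\geq2$;
\item[(ii)] $B$ is the coframe assigned by the rule to a metric on $M^{(k)}$;
\item[(iii)] the equations obtained by applying $Q$ to \emph{(i)} and \emph{(ii)} hold.
\end{enumerate}
\end{definition}

Since $Q^2=0$, the vector field $Q$ is tangent to $\cS^{(k)}$. Restriction maps $\cS^{(k)}$ to $\cS^{(k+1)}$ and intertwines the vector fields. From now on $\alpha^{(k)}$, $S^{(k)}$ and $\pi^{(k)}$ denote the restrictions of the $BF$ data to $\cS^{(k)}$.

\begin{lemma}\label{lem:frame}
The spaces $\cS^{(k)}$ defined by two adapted rules are canonically identified, and the identification preserves the integrands of $\alpha^{(k)}$ and $S^{(k)}$.
\end{lemma}

\begin{proof}
There is nothing to prove for $k\geq2$. Let $m=3-k\in\{2,3\}$. For every $0$-form $\rho$ with values in $\wedge^2V_m$, we have on $\cS^{(k)}$
\begin{equation}\label{eq:vanish}
\Tr(\cB\,\dd_\cA\rho)_m=\pm\,\dd\Tr(\cB_{m-1}\rho)\pm\Tr\big((\dd_\cA\cB)_m\,\rho\big)=0 .
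\end{equation}
The last term vanishes because $(\dd_\cA\cB)_m=Q\cB_m=0$. The other one vanishes because $\cB_2=0$ if $m=3$, and because $B\rho\in\wedge^3V_2=0$ if $m=2$.

The identification consists of the gauge transformation $\mathsf{h}$ followed by the shift of $\chi$ by $\rho'=\pm(Q\mathsf{h})\mathsf{h}^{-1}$, which takes values in $\wedge^2V_m$. Both steps preserve (i) and the equations $(\dd_\cA\cB)_j=0$ for $j\geq2$. The first step gives (ii) for the new rule. The second makes $(\dd_\cA\cB)_1$ equal to $Q(\mathsf{h}B)$, so that it is tangent to the new rule.

The gauge transformation preserves the integrand of $S^{(k)}$. It changes that of $\alpha^{(k)}$ by a term \eqref{eq:vanish} with $\rho=\pm\mathsf{h}^{-1}\delta\mathsf{h}$. The shift changes the two integrands by $\Tr(\cB\,\dd_\cA\rho')_m$ and by terms containing the factor $\cB_m=0$. All these changes vanish.
\end{proof}

\subsection{The bulk}

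\begin{proposition}\label{prop:bulk}
The space $\cS^{(0)}$ is the space of fields of $\mathfrak{F}_{EH}$, with the same symplectic form and the same $Q$. The action $S^{(0)}$ equals $S_{EH}$ up to a boundary term.
\end{proposition}

\begin{proof}
We recall triadic gravity from \cite[Section 2.2]{CaS}. Its fields are $e,\omega,c,\xi$ and their antifields, with the canonical one-form. On the locus $\omega^\dag=c^\dag=0$ its action reads
\begin{equation}\label{eq:triad}
\Tr\int_M eF_\omega+\tfrac\lambda6e^3+e^\dag\big(L^\omega_\xi e-[c,e]\big)+\tfrac12\iota_{[\xi,\xi]}\xi^\dag ,
\end{equation}
and
\[
Qe=L_\xi^\omega e-[c,e],\qquad Qc^\dag=-[e^\dag,e],\qquad Q\omega^\dag=\dd_\omega e-\iota_\xi[e^\dag,e].
\]
By \cite{CSS} and \cite[Sections 4.1 and 5]{CaS}, there is a Lorentz-equivariant symplectomorphism from this theory to nondegenerate $BF$ theory. It involves no derivatives, and it preserves the action up to boundary terms, hence also $Q$. It satisfies $A^\dag=\omega^\dag$ and $\chi^\dag=-c^\dag$, and where these vanish it is given by
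\begin{equation}\label{eq:equiv}
\begin{gathered}
B=e,\qquad\tau=-\iota_\xi e,\qquad\tau^\dag e_\mu=\xi^\dag_\mu,\qquad B^\dag=e^\dag-\iota_\xi\tau^\dag,\\
A=\omega-\iota_\xi e^\dag+\tfrac12\iota_\xi^2\tau^\dag,\qquad\chi=-c+\tfrac12\iota_\xi^2e^\dag-\tfrac16\iota_\xi^3\tau^\dag .
\end{gathered}
\end{equation}

In these variables $\cS^{(0)}$ is defined by $\omega^\dag=c^\dag=0$, by $e=e(g)$, and by three further conditions.
\begin{itemize}
\item $[e^\dag,e]=0$. This says that $\Tr(e^\dag\delta e)$ vanishes on infinitesimal Lorentz transformations, so it equals $\langle g^\dag,\delta g\rangle$ for a unique $g^\dag$.
\item $\dd_\omega e=0$. This says that $\omega$ is the Levi-Civita connection.
\item $Qe$ is tangent to the rule. This determines $c$, because $c\mapsto[c,e]$ parametrises the fibre directions of the bundle of coframes.
\end{itemize}
The free fields are thus $g,\xi,g^\dag,\xi^\dag$, and they are unchanged by the identifications of Lemma \ref{lem:frame}. The canonical one-form restricts to $\alpha_{EH}$, and \eqref{eq:triad} restricts to $S_{EH}$. Since $Q$ is tangent to $\cS^{(0)}$ and $\varpi_{EH}$ is nondegenerate, the restriction of $Q$ is the Hamiltonian vector field of $S_{EH}$.
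\end{proof}

In the next three proofs we show that $\pi^{(k)}$ is a surjective submersion in the same way. The fields on $M^{(k)}$ and their transversal derivatives are independent variables on $M^{(k+1)}$. We trade some of them, by successive invertible substitutions, for the components of $\pi^{(k)}$. Then $\pi^{(k)}$ simply forgets the other variables. Nonzero numerical factors are suppressed.

\subsection{1-extended theory}

\begin{proposition}\label{prop:one}
The free fields of $\cS^{(1)}$ are a metric $\gamma$ and a symmetric tensor $K$ in degree $0$, together with $\tau$ in degree $1$ and $B^\dag$ in degree $-1$. The form $\varpi^{(1)}$ is symplectic and $\pi^{(0)}$ is a surjective submersion.
\end{proposition}

\begin{proof}
On a surface, (i) says that $A^\dag=0$, and its image under $Q$ is
\begin{equation}\label{eq:torsion}
\dd_AB\pm[B^\dag,\tau]=0 .
\end{equation}
Recall that $B$ is a coframe with values in $V_2$. The two $V_2$-components of \eqref{eq:torsion} determine the one-form $A^{12}$. The $v_3$-component determines, algebraically, the antisymmetric part of the tensor $\eta_{ab}A^{a3}_iB^b_j$. Its symmetric part $K_{ij}$ is free.

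The remaining condition is that $QB=\pm\dd_A\tau\pm[\chi,B]$ be tangent to the rule. It determines $\chi$, since $\chi\mapsto[\chi,B]$ is an isomorphism onto a complement of the tangent space to the rule. This gives the list of free fields. They do not depend on the rule once $V$ is identified with $TM^{(1)}\oplus\mathbb{R}v_3$ by means of $B$.

We have
\[
\alpha^{(1)}=\Tr\int_{M^{(1)}}B\,\delta A+\tau\,\delta B^\dag .
\]
Since $B$ takes values in $V_2$, the component $A^{12}$ drops out. So $\alpha^{(1)}$ contains no derivatives of the free fields, and nondegeneracy of $\varpi^{(1)}$ can be checked at $\tau=B^\dag=0$. There, a direct computation gives
\[
\Tr(B\,\delta A)=\pm\Pi^{ij}\delta\gamma_{ij}+\delta(\cdots),\qquad\Pi^{ij}=(K^{ij}-\gamma^{ij}\tr K)\,\mathrm{vol}_\gamma .
\]
Hence $\varpi^{(1)}=\int\pm\delta\Pi^{ij}\delta\gamma_{ij}\pm\Tr\delta\tau\,\delta B^\dag$ at these points. This is nondegenerate because $K\mapsto\Pi$ is invertible.

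For the projection we use \eqref{eq:equiv}. The metric $\gamma$ is the restriction of $g$, and we can trade $\xi$ for $\tau=-\iota_\xi e$. The pullback of $e^\dag$ to $M^{(1)}$ is the coefficient of the variation of $e(\partial_3)$ in $\langle g^\dag,\delta g\rangle$. It is therefore an invertible linear function of the components $g^{\dag3\mu}$, which we can trade for $B^\dag$. Finally, $K$ is the second fundamental form plus terms in ghosts and antifields, so we can trade $\partial_3g_{ij}$ for $K_{ij}$.
\end{proof}

\subsection{2-extended theory}

\begin{proposition}\label{prop:two}
The free fields of $\cS^{(2)}$ are a length element $\sigma$ and $A\in\Omega^1(M^{(2)},\wedge^2V)$ in degree $0$, together with $\tau\in\Omega^0[1](M^{(2)},V)$ and the function $\beta=\chi^{23}$ in degree $1$. We have
\[
\alpha^{(2)}=\int_{M^{(2)}}\pm\sigma\,\delta\beta+\Tr(\tau\,\delta A).
\]
The form $\varpi^{(2)}$ is symplectic and $\pi^{(1)}$ is a surjective submersion.
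\end{proposition}

\begin{proof}
On a curve (i) is empty, and (ii) says that $B=\sigma v_1$ with $\sigma=\sigma_1\dd x^1$, $\sigma_1>0$. Condition (iii) says that $QB$ is proportional to $v_1$, that is,
\begin{equation}\label{eq:chi}
\chi^{1a}\,\sigma=\pm(\dd_A\tau)^a,\qquad a=2,3 .
\end{equation}
This determines $\chi^{12}$ and $\chi^{13}$ and leaves the stated fields free. In $\Tr(B\,\delta\chi+\tau\,\delta A)$ only the component $\chi^{23}$ of $\chi$ appears. This gives the formula for $\alpha^{(2)}$, which is in Darboux form.

For the projection, $\tau$ is obtained by restriction, and we trade $\gamma_{11}$ for $\sigma_1=\sqrt{|\gamma_{11}|}$. The components $A^{13}_1,A^{23}_1$ are invertible affine functions of $K_{11},K_{12}$. By \eqref{eq:torsion}, $A_1^{12}$ is $\sigma_1$ times the geodesic curvature of $M^{(2)}$, plus a term bilinear in $B^\dag$ and $\tau$. Thus
\[
A^{12}_1=\pm\frac{\partial_2\gamma_{11}}{2\sqrt{|\det\gamma|}}+\text{terms without transversal derivatives},
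\]
and we trade $\partial_2\gamma_{11}$ for $A_1^{12}$.

Lastly, the $v_3$-component of $QB$ vanishes on all of $M^{(1)}$. Evaluating it on $\partial_2$ and using \eqref{eq:chi} gives
\[
\beta\,B^2_2=\pm\partial_2\tau^3+\text{terms without transversal derivatives}.
\]
Since $B^2_2\neq0$, we can trade $\partial_2\tau^3$ for $\beta$.
\end{proof}

\subsection{3-extended theory}

\begin{proposition}\label{prop:three}
On each point of $M^{(3)}$ we have $\cS^{(3)}=(V\oplus\wedge^2V)[1]$, with the data of $BF$ theory. The map $\pi^{(2)}$ is a surjective submersion.
\end{proposition}

\begin{proof}
At a point the conditions (i)--(iii) are empty, and $\alpha^{(3)}=\Tr(\tau\,\delta\chi)$ is in Darboux form. The fields $\tau$ and $\chi^{23}=\beta$ are obtained by restriction. By \eqref{eq:chi} we can trade $\partial_1\tau^2$ and $\partial_1\tau^3$ for $\chi^{12}$ and $\chi^{13}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EH3}]
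By Lemma \ref{lem:frame} and the descriptions above, the spaces $\cS^{(k)}$, the forms $\alpha^{(k)}$, the actions $S^{(k)}$ and the maps $\pi^{(k)}$ do not depend on the frame rule. They are thus globally defined. The same holds for the vector fields $Q$, since they are obtained from that of $\mathfrak{F}_{EH}$ through surjective submersions.

Equation \eqref{eq:ext} is inherited from $BF$ theory for variations supported in the domain of one rule. It is linear in the variation, so a partition of unity gives it for all admissible variations. The other requirements of Definition \ref{def:ext} are contained in Propositions \ref{prop:bulk}--\ref{prop:three}.
\end{proof}

\begin{remark}
At a corner where two faces meet, the construction applies to each face separately. The two adapted frames differ by the metric-dependent dihedral angle. For non-admissible variations this produces, in the bulk equation, a corner term of the type found in \cite{Hay}. Definition \ref{def:ext} does not involve this term, and we make no claim about absorbing it.
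\end{remark}

\section{Scalar matter}\label{sec:matter}
The three-dimensional extensions, both the one above and that of \cite{CaS}, do not survive coupling to a scalar field. Let $\psi$ be a real scalar with an arbitrary smooth potential $\mathcal{V}$, and put
\[
\Lag=\Lag_{EH}-\big(\tfrac12|\dd\psi|^2+\mathcal{V}(\psi)\big)\mathrm{vol}_g .
\]

\begin{theorem}\label{thm:matter}
Let $d\geq3$. The conclusion of Theorem \ref{thm:nogo} holds for every formulation of $((g,\psi),\Lag)$, near every solution.
\end{theorem}

\begin{proof}
As before, we may assume that $T_o\Sigma$ and $T_oM^{(2)}$ are nondegenerate. We repeat the proof of Proposition \ref{prop:waves}, adding Cauchy data $e^{px}a'$ and $pe^{px}\bar a'$ for the perturbation of $\psi$ and its $t$-derivative. The tangential Einstein equations and the Klein--Gordon equation determine the power series in $t$. The constraints propagate, because the energy-momentum tensor is conserved once the Klein--Gordon equation holds.

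This tensor contains only first derivatives of $\psi$, so $a'$ and $\bar a'$ enter \eqref{eq:constraints} only through $\mathsf{C}_1$ and $\mathsf{C}_2$. Hence every $(a,\bar a,a',\bar a')=(0,0,a'_0,\bar a'_0)$ lies in $\ker\mathsf{C}_0$ and is the leading term of a wave packet.

The pairing acquires the term $\pm\int_\Sigma\delta(\partial_t\psi\,\mathrm{vol}_\gamma)\,\delta\psi$. Let $w\neq0$ be a function supported close to $o$. Take $(a_0',\bar a_0')=(w,0)$ with phase $x$, and $(a_0',\bar a_0')=(0,w)$ with phase $-x$. The metric perturbations have $h=O(p^{-1})$ and $k=O(1)$, so
\[
\Omega(u,u')=\pm p\int_\Sigma w^2\,\mathrm{vol}_\gamma+O(1)\neq0 .
\]
Theorem \ref{thm:general} now excludes a $2$-extension.
\end{proof}

\begin{thebibliography}{AKSZ97}

\bibitem[AKSZ97]{AKSZ} M. Alexandrov, M. Kontsevich, A. Schwarz and O. Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Int. J. Mod. Phys. A 12 (1997).

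\bibitem[BG11]{BG} G. Barnich and M. Grigoriev, \emph{First order parent formulation for generic gauge field theories}, JHEP 01 (2011) 122.

\bibitem[BDK90]{BDK} F. Brandt, N. Dragon and M. Kreuzer, \emph{The gravitational anomalies}, Nucl. Phys. B 340 (1990).

\bibitem[CC22]{CCcorner} G. Canepa and A. S. Cattaneo, \emph{Corner structure of four-dimensional General Relativity in the coframe formalism}, arXiv:2202.08684.

\bibitem[CC25]{CCpush} G. Canepa and A. S. Cattaneo, \emph{BV pushforward of Palatini--Cartan gravity}, arXiv:2507.06279.

\bibitem[CCS20]{CCS} G. Canepa, A. S. Cattaneo and M. Schiavina, \emph{General Relativity and the AKSZ construction}, arXiv:2006.13078.

\bibitem[CaS19]{CaS} G. Canepa and M. Schiavina, \emph{Fully extended BV-BFV description of General Relativity in three dimensions}, arXiv:1905.09333.

\bibitem[CaS24]{CaSdouble} G. Canepa and M. Schiavina, \emph{Double BFV quantisation of 3d gravity}, arXiv:2410.23184.

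\bibitem[CFT26]{CFT} A. S. Cattaneo, F. Fila-Robattino and M. Tecchiolli, \emph{The reduced Dirac structure of General Relativity on manifolds with corners}, arXiv:2607.28262.

\bibitem[CMR14]{CMR} A. S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Commun. Math. Phys. 332 (2014).

\bibitem[CS15]{CSEH} A. S. Cattaneo and M. Schiavina, \emph{BV-BFV approach to General Relativity: Einstein--Hilbert action}, arXiv:1509.05762.

\bibitem[CS17]{CSPCH} A. S. Cattaneo and M. Schiavina, \emph{BV-BFV approach to General Relativity: Palatini--Cartan--Holst action}, arXiv:1707.06328.

\bibitem[CSS17]{CSS} A. S. Cattaneo, M. Schiavina and I. Selliah, \emph{BV-equivalence between triadic gravity and BF theory in three dimensions}, arXiv:1707.07764.

\bibitem[Cho69]{CB} Y. Choquet-Bruhat, \emph{Construction de solutions radiatives approch\'ees des \'equations d'Einstein}, Commun. Math. Phys. 12 (1969).

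\bibitem[GK20]{GK} M. Grigoriev and A. Kotov, \emph{Presymplectic AKSZ formulation of Einstein gravity}, arXiv:2008.11690.

\bibitem[Hay93]{Hay} G. Hayward, \emph{Gravitational action for spacetimes with nonsmooth boundaries}, Phys. Rev. D 47 (1993).

\bibitem[MSW19]{MSW} P. Mnev, M. Schiavina and K. Wernli, \emph{Towards holography in the BV-BFV setting}, arXiv:1905.00952.

\bibitem[SCS21]{SCS} F. M. Castela Sim\~ao, A. S. Cattaneo and M. Schiavina, \emph{BV equivalence with boundary}, arXiv:2109.05268.

\bibitem[WZ00]{WZ} R. M. Wald and A. Zoupas, \emph{General definition of ``conserved quantities'' in general relativity and other theories of gravity}, Phys. Rev. D 61 (2000).

\end{thebibliography}

\end{document}
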